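\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ohsq}{\Omega_\chi h^2}
\newcommand{\mB}{m_{\tilde B}}
\newcommand{\mW}{m_{\tilde W}}
\newcommand{\mg}{m_{\tilde g}}

\begin{document}

\begin{center}
{\large\bf Post-Planck Benchmarks for Supersymmetry:\\[2pt]
New Dark Matter Lines in the CMSSM}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the constrained MSSM (CMSSM), with exactly universal soft terms, has dark matter lines that are missing from its published maps. When $m_0/m_{1/2}\gtrsim100$, two known radiative corrections to the gaugino masses become as large as the leading terms. They open a wedge in the $(m_{1/2},m_0)$ plane in which the wino is the lightest sparticle, bordered by two lines on which bino--wino coannihilation gives the Planck density. We derive these lines analytically and show that they intersect the contour $m_h\simeq125$~GeV. We propose three benchmarks, one with $A_0=0$, whose neutralino masses are about 0.4, 0.5 and 0.9~TeV. Their scattering cross sections lie more than three orders of magnitude below the LZ limit. A sum rule independent of $\mu$ and $A_0$ predicts $\mg\simeq9\,m_\chi$ at these points. The second neutralino is long-lived, and the chargino of the lightest benchmark is accessible at a 1-TeV $e^+e^-$ collider.
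\end{abstract}

\section{Introduction}

The CMSSM is specified by a scalar mass $m_0$, a gaugino mass $m_{1/2}$ and a trilinear parameter $A_0$ at the unification scale, together with $\tan\beta$ and the sign of $\mu$. Battaglia et al.~\cite{Bench} parametrized the narrow lines on which its lightest neutralino $\chi$ has the observed relic density, placed thirteen benchmarks A$'$--M$'$ in the allowed regions, and surveyed their detectability. Those points have since been overtaken by the Higgs mass, LHC searches, the Planck value $\ohsq=0.120\pm0.001$~\cite{Planck} and direct detection~\cite{LZ}.

Later surveys have moved the lines to higher masses. The map of Cohen and Wacker~\cite{CW}, presented as complete, lists five mechanisms: $Z$ and $h$ poles, bino--higgsino mixing up to the pure higgsino limit, the heavy-Higgs pole, stau coannihilation and stop coannihilation. Ellis et al.~\cite{EOSS} find that most of the surviving parameter space has a higgsino of 1.0--1.1~TeV. They also find a stop strip, and some cases with masses down to about 450~GeV that may be within reach of direct searches (see also~\cite{EEHNO}). In these surveys the wino is about twice as heavy as the bino and plays no part in freeze-out. Bino--wino coannihilation is normally obtained by giving up gaugino-mass universality~\cite{BWCA}.

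We show here that universality can be kept. Our results are as follows.

$\bullet$ The CMSSM contains a wedge with a wino as the lightest supersymmetric particle (LSP), and a bino--wino coannihilation line on each side of it. These `Planck lines' lie at values of $m_0$ well above those scanned in~\cite{CW,EOSS}.

$\bullet$ Electroweak symmetry breaking, the Higgs mass and the relic density can be satisfied together, for $m_\chi$ from a few hundred GeV to about 2.8~TeV. Table~\ref{tab:spec} gives three examples, whose labels continue those of~\cite{Bench}.

$\bullet$ The usual pair of gaugino mass relations is replaced by a single sum rule, eq.~(\ref{sum}).

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Model & N & O & P\\ \hline
$m_{1/2}$ & 0.2 & 2.5 & 2.9\\
$m_0$ & 600 & 400 & 5000\\
$A_0/m_0$ & $-2$ & $+2$ & 0\\
$\tan\beta$ & 2.4 & 2.7 & 1.9\\
$\mu$ & $+428$ & $+267$ & $+120$\\ \hline
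$\chi$ & 0.41 & 0.54 & 0.93\\
$\chi_2,\ \chi_1^\pm$ & 0.44 & 0.57 & 0.96\\
$\tilde g$ & 3.9 & 4.9 & 8.4\\
$H,\ A,\ H^\pm$ & 798 & 513 & 5650\\
$\tilde t_1,\ \tilde t_2$ & 247, 459 & 164, 306 & 3600, 4360\\ \hline
$\Delta=m_{\chi_2}-m_\chi$ (GeV) & 28 & 30 & 29\\
$c\tau(\chi_2)$ (m) & $\sim5$ & $\sim2$ & $\sim0.2$\\
$\sigma_{\rm SI}$ (cm$^2$) & $4\times10^{-52}$ & $9\times10^{-52}$ & $7\times10^{-51}$\\ \hline
\end{tabular}
\caption{\it New CMSSM benchmarks, with masses in TeV. Points N and O are defined by $(m_0,A_0)$, and P by $(\mu,A_0)$. The other two parameters are fixed by $m_h$ and $\ohsq$. We estimate uncertainties of 10\% in the overall scale of the gaugino masses, 5~GeV in $\Delta$, and 0.15~TeV in $m_{1/2}$ at N. At P the Higgs mass fixes $m_0$ only within a factor of about four, and the gaugino masses vary logarithmically with it.}
\label{tab:spec}
\end{table}

The radiative corrections that we use are known. They are the Higgs--higgsino loop~\cite{BMPZ,GLMR} and the two-loop trilinear term in the gaugino-mass evolution~\cite{MV}. Each has been studied as a small departure from gaugino-mass unification~\cite{BoxTata,BBNS}. The closest earlier work concerns anomaly mediation, where the gaugino masses are non-universal from the outset. There the higgsino loop is known to allow bino--wino coannihilation~\cite{IKM,HKM,BGSS}, and universal heavy scalars are known to select $\tan\beta\simeq2$~\cite{EIOY}, as they do in split supersymmetry~\cite{BGSS}. Ref.~\cite{FBK} cancels a universal mass of about $10^{11}$~GeV against loop terms to obtain a light wino in a supergravity model. The collider signatures of a nearly degenerate bino and wino were worked out in~\cite{NOS,RS}. Our contribution is to show that such spectra occur in the CMSSM itself, to locate them, and to derive the constraint that universality places on them.

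Section~2 derives the spectrum and the Higgs-mass condition. Section~3 constructs the lines and shows that the solutions survive the uncertainties of our approximations. Section~4 discusses detectability, and Section~5 the scope of the result. The calculation is analytic, and no spectrum generator, relic-density code or detector simulation has been used. Table~\ref{tab:work} lists the intermediate numbers so that they can be checked by hand.

\section{New CMSSM Benchmark Points}

\subsection{Choices of Supersymmetry-Breaking Parameters}

We work at $m_0\gg|m_{1/2}|,m_Z$ and low $\tan\beta$, keep only the top Yukawa coupling $y_t$, and match to the MSSM at the scale $Q=m_0$. We write
\[
\kappa=\frac1{16\pi^2},\quad c=|\cos2\beta|,\quad y=y_t\sin\beta,\quad
g'^2=\tfrac35g_1^2,\quad g_Z^2=g_2^2+g'^2 .
\]
Signs follow the Les Houches convention, in which the stop mixing parameter is $X_t=A_t-\mu\cot\beta$ and a positive gluino mass drives $A_t$ negative at low scales. We let $m_{1/2}$ have either sign, since reversing it is equivalent to reversing $A_0$ and $\mu$.

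Our inputs are the Standard Model couplings tabulated at $10^5$ and $10^8$~GeV in~\cite{HZ}, for $m_t=172.4\pm0.7$~GeV and $m_h=125.10$~GeV. We interpolate their inverse squares linearly in $t=\ln(m_0/10^5\,{\rm GeV})$ and add the leading logarithms $\ell_3=\ln(m_0/\mg)$, $\ell_2=\ln(m_0/|\mW|)$ and $\ell_\mu=\ln(m_0/|\mu|)$ of the lighter sparticles:
\begin{align}
g_1^{-2}&=4.332-0.0525\,t-\tfrac45\kappa\ell_\mu,\nonumber\\
g_2^{-2}&=2.632+0.0393\,t-\tfrac43\kappa(2\ell_2+\ell_\mu),\nonumber\\
g_3^{-2}&=1.318+0.0899\,t-4\kappa\ell_3,\label{coup}\\
y^2&=\frac{1-32\kappa^2g_3^4\ell_3^2+\kappa(3g_2^2+g'^2)\ell_\mu}{1.975+0.1311\,t}.\nonumber
\end{align}
The two corrections to $y^2$ come from $d\ln y/d\ln Q\supset\kappa[-8g_3^2+\frac12(3g_2^2+g'^2)]$. The gluino modifies $g_3$ in the first term, and the second term is present above $|\mu|$.

Above $m_0$ we have $g_a^{-2}(s)=g_a^{-2}-2\kappa b_as$, with $s=\ln(Q/m_0)$ and $b_a=(33/5,1,-3)$. Couplings without an argument are evaluated at $m_0$. The couplings $g_1$ and $g_2$ meet at a value $g_G$ when $s=s_G=(g_1^{-2}-g_2^{-2})/(11.2\,\kappa)$.

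The one-loop solution for the scalar sector is standard~\cite{IL}. The equation $d\ln y_t^2/ds=2\kappa(6y_t^2-\frac{16}3g_3^2-3g_2^2-\frac{13}{15}g_1^2)$ gives
\begin{equation}
y_t^2(s)=\frac{y_t^2E(s)}{1-12\kappa y_t^2\int_0^sE\,ds'},\qquad
E(s)=\left[\frac{g_3^2(s)}{g_3^2}\right]^{\frac{16}9}
\left[\frac{g_2^2}{g_2^2(s)}\right]^{3}
\left[\frac{g_1^2}{g_1^2(s)}\right]^{\frac{13}{99}} .
\end{equation}
We define
\begin{equation}
\rho=\frac{12\kappa y^2F}{\sin^2\beta},\qquad
F=\int_0^{s_G}E\,ds\simeq\frac{s_G}6\left[1+4E(s_G/2)+E(s_G)\right].
\end{equation}
Let $\Sigma=m_Q^2+m_U^2+m_{H_u}^2$, where $m_Q$ and $m_U$ are the stop soft masses. When gaugino masses are neglected,
\begin{equation}
\frac{dA_t}{ds}=12\kappa y_t^2A_t,\qquad
\frac{d\Sigma}{ds}=12\kappa y_t^2(\Sigma+A_t^2).\label{rge}
\end{equation}
These are solved by $A_t=uA_0$ and $\Sigma=u[3m_0^2-(1-u)A_0^2]$, where $u=\exp(-12\kappa\int_s^{s_G}y_t^2\,ds')$ equals $1-\rho$ at $s=0$. The change in $\Sigma$ is shared among its three terms in the ratio $1:2:3$. Hence
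\begin{equation}
m_Q^2=m_0^2-\tfrac12D,\quad m_U^2=m_0^2-D,\quad m_{H_u}^2=m_0^2-\tfrac32D,\quad
D=\rho m_0^2+\tfrac13\rho(1-\rho)A_0^2 ,
\end{equation}
and all other soft scalar masses remain $m_0$. Neglecting $m_Z$, the electroweak vacuum conditions become
\begin{equation}
m_A^2=\frac{3D}{2c},\qquad \mu^2=m_A^2\sin^2\beta-m_0^2.\label{ewsb}
\end{equation}

For $|A_0|=2m_0$ these give $|\mu|\sim m_0$ over a wide range of $\tan\beta$, and $m_U^2>0$ for $\rho<3/4$. Points N and O are of this type. They satisfy the usual condition against colour-breaking minima, since $A_t^2\simeq m_0^2$ while $3(\Sigma+\mu^2)\simeq3m_0^2$. For $A_0=0$ it is more convenient to choose $\mu$ and solve (\ref{ewsb}) for $\tan\beta$:
\begin{equation}
c=\frac{18\kappa y^2F}{1+\mu^2/m_0^2}.\label{cP}
\end{equation}
Point P is of this type.

\subsection{Gaugino Spectra}

The two-loop equations for $g_a$ and the gaugino masses $M_a$~\cite{MV} combine into
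\begin{equation}
\frac{d}{ds}\frac{M_a}{g_a^2}=2\kappa^2\Big[C_ay_t^2A_t+\sum_bB_{ab}g_b^2M_b\Big],\qquad
C_a=\left(\tfrac{26}5,6,4\right).
\end{equation}
The term containing the two-loop gauge coefficients $B_{ab}$ changes $M_a$ by 1--2\%, and we drop it. The first term is enhanced by $A_0/m_{1/2}$. By (\ref{rge}) it is the total derivative of $\kappa C_aA_t/6$, so it shifts $M_a/g_a^2$ at $Q=m_0$ by $-\kappa C_a\rho A_0/6$.

Among the one-loop thresholds at $m_0$, only the Higgs--higgsino loop is not proportional to $M_a$~\cite{BMPZ,GLMR}. The light and heavy Higgs doublets enter it with opposite signs. In Euclidean momenta,
\begin{equation}
\frac{\delta M_a}{g_a^2}=-n_a\,\mu\sin2\beta\int\!\frac{d^4k}{(2\pi)^4}\frac1{k^2+\mu^2}
\left[\frac1{k^2}-\frac1{k^2+m_A^2}\right]=-\kappa n_aL ,
\end{equation}
where
\begin{equation}
n_a=\left(\tfrac35,1,0\right),\qquad
L=\mu\sin2\beta\,\frac{m_A^2}{m_A^2-\mu^2}\ln\frac{m_A^2}{\mu^2}.
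\end{equation}

The two corrections combine simply, because $C_a=4+2n_a$. We obtain
\begin{equation}
\boxed{\;M_a=\kappa g_a^2\,(\Lambda_0-n_a\Lambda_H),\qquad
\Lambda_0=\frac{m_{1/2}}{\kappa g_G^2}-\frac23\rho A_0,\qquad
\Lambda_H=L+\frac13\rho A_0 .\;}\label{master}
\end{equation}
The three masses depend on only two combinations of parameters. Since $5-3-2=0$ and $5n_1-3n_2-2n_3=0$, they obey
\begin{equation}
5\,\frac{M_1}{g_1^2}-3\,\frac{M_2}{g_2^2}-2\,\frac{M_3}{g_3^2}=0\label{sum}
\end{equation}
for every $\mu$ and $A_0$.\footnote{The same combination vanishes in gauge mediation with split doublet and triplet messengers. Here it holds because the top trilinear term, as well as the higgsino loop, drops out.} The familiar CMSSM spectrum is the limit $\Lambda_H\ll\Lambda_0$. Since $\Lambda_H$ is generically of order $m_0$, that limit fails when $m_0$ is a few hundred times $m_{1/2}$.

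Below $m_0$ the wino and gluino masses run as $d\ln M_a/d\ln Q=-6N_a\kappa g_a^2$, with $N_2=2$ and $N_3=3$. Including the one-loop pole correction, the signed physical masses are
\begin{equation}
\mB=M_1,\quad \mW=k_2M_2,\quad \mg=k_3M_3,\qquad
k_a\simeq(1+4N_a\kappa\bar g_a^2)\,e^{6N_a\kappa g_a\bar g_a\ell_a}.\label{pole}
\end{equation}
Here $\bar g_a$ is the coupling at the gaugino mass, given by the first two terms of (\ref{coup}). Mixing with the higgsinos shifts these masses by less than 0.1~GeV at our points.

The omitted corrections to $L$ and $\rho A_0$ are of relative order $10\kappa y^2$ or $\kappa\ell_\mu$, that is, a few percent. They are amplified at N by a partial cancellation in $\Lambda_H$. We therefore assign a 10\% uncertainty to $\Lambda_H$.

\subsection{The Higgs Mass}

We normalize the quartic coupling by $m_h^2=2\lambda v^2$, with $v=246$~GeV. The measured mass requires $\lambda=0.04993\pm0.0024$ at $10^5$~GeV and $0.01525\pm0.0041$ at $10^8$~GeV~\cite{HZ}. The Standard Model $\beta$ function gives slopes $-7.32\times10^{-3}$ and $-3.33\times10^{-3}$ at these scales. The cubic with these values and slopes is
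\begin{equation}
\lambda_{\rm SM}=0.04993-7.32\times10^{-3}\,t+4.23\times10^{-4}\,t^2-1.29\times10^{-5}\,t^3 .
\end{equation}

We take the one-loop matching from eqs.~(8)--(13) of~\cite{BGSS}, whose quartic coupling is twice ours. With $\ell_t=\ln(m_Qm_U/m_0^2)$ and $\tilde X=X_t^2/(m_Qm_U)$, the Higgs-mass condition is $R=0$, where
\begin{align}
R&=\tfrac18g_Z^2c^2+\delta\lambda_t+\delta\lambda_\chi-\lambda_{\rm SM},\label{R}\\
\delta\lambda_t&=3\kappa y^4\left(\ell_t+\tilde X-\tfrac1{12}\tilde X^2\right)
-\tfrac18\kappa y^2g_Z^2c\left[6\ell_t+(3+c)\tilde X\right],\nonumber\\
\delta\lambda_\chi&=\tfrac12\kappa\ell_\mu\left[g_Z^4+2g_2^4(1+c^2)-4\lambda_{\rm SM}(3g_2^2+g'^2)\right].\nonumber
\end{align}
Their eq.~(13) is included through the couplings (\ref{coup}).

We have set the stop loop functions to their equal-mass values and dropped the remaining pure electroweak terms. Each step changes $R$ by less than about $10^{-3}$ at the benchmarks. Allowing also for two-loop thresholds and higher logarithms, we estimate a theoretical error of $0.003$, equivalent to about 1~GeV in $m_h$. The errors in $m_t$ and $\alpha_s$ raise the total to about $0.004$ at N and O, and $0.005$ at P. Table~\ref{tab:work} shows that $|R|<0.001$ at all three points.

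\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & N & O & P\\ \hline
$\ell_3,\ \ell_2,\ \ell_\mu$ & 5.0, 7.2, 0.34 & 4.4, 6.5, 0.40 & 6.4, 8.6, 3.73\\
$g_1^2,\ g_2^2,\ g_3^2$ & .236, .388, .740 & .235, .389, .751 & .243, .383, .663\\
$y^2,\ g_G^2,\ s_G$ & .446, .438, 23.4 & .459, .440, 23.7 & .405, .427, 21.1\\
$E(s_G/2),\ E(s_G),\ F$ & .488, .261, 12.52 & .480, .253, 12.56 & .544, .314, 12.28\\
$c,\ \rho,\ D/m_0^2$ & .704, .498, .831 & .759, .498, .831 & .567, .482, .482\\ \hline
$\ell_t,\ \tilde X$ & $-1.16$, 5.39 & $-1.16$, 1.82 & $-0.47$, 0.00\\
$g_Z^2c^2/8$ & .0328 & .0381 & .0213\\
$\delta\lambda_t,\ \delta\lambda_\chi$ & .0051, .0006 & .0016, .0007 & $-.0012$, .0062\\
$\lambda_{\rm SM}$ & .0381 & .0406 & .0270\\
$R$ & $+.0004$ & $-.0002$ & $-.0007$\\ \hline
$L,\ \rho A_0/3$ (TeV) & 532, $-199$ & 311, 133 & 762, 0\\
$k_2,\ k_3,\ K$ & 1.27, 1.75, 2.09 & 1.25, 1.64, 2.06 & 1.32, 1.89, 2.08\\
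$I,\ z$ & .030, 1.78 & .052, 1.46 & .145, 0.82\\
$r$ & .705 & .704 & .717\\
$\Lambda_H,\ \Lambda_0$ (TeV) & 333, 472 & 444, 631 & 762, 1062\\ \hline
\end{tabular}
\caption{\it Intermediate quantities for Table~\ref{tab:spec}. The logarithms in the first row agree with the resulting spectra. The quantities $K$, $r$, $I$ and $z$ are defined in Section~3.1.}
\label{tab:work}
\end{table}

\section{Planck Lines}

\subsection{Parametrizations of the Planck Lines}

From (\ref{master}) and (\ref{pole}), the ratio of the wino and bino masses is
\begin{equation}
q\equiv\frac{\mW}{\mB}=K\,\frac{1-r}{1-\frac35r},\qquad
r=\frac{\Lambda_H}{\Lambda_0},\qquad K=\frac{k_2g_2^2}{g_1^2}\simeq2.1 .\label{q}
\end{equation}
Now $\Lambda_H$ is fixed by the scalar sector, while $\Lambda_0$ varies linearly with $m_{1/2}$. If $\Lambda_H>0$ and $m_{1/2}$ is lowered, the wino mass therefore passes through zero before the bino mass does. The wino is the LSP for $|q|<1$, which is the wedge $0.73\lesssim r\lesssim1.15$.

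Just outside the wedge the LSP is a bino, lighter than the winos by $\Delta=\delta\,m_\chi$. Its own annihilation is negligible, because the higgsinos and scalars are so heavy. In chemical equilibrium, which we verify in Section~3.3, the effective cross section at $x=m_\chi/T$ is $\sigma_Wf^2$~\cite{GS}, where
\begin{equation}
f(x\delta)=\left[1+\frac{e^{x\delta}}{3(1+\delta)^{3/2}}\right]^{-1},\qquad
\sigma_W=\frac{37\pi\alpha_2^2}{12\,\mW^2}\,S .
\end{equation}
Here $f$ is the fraction of sparticles that are winos, $\sigma_W$ is the triplet-averaged $s$-wave cross section~\cite{MRSS}, and $S$ is the Sommerfeld factor. For massless gauge bosons there are three channels, with weights $(16,75,20)/111$ and Coulomb strengths $(2,1,-1)\alpha_2$~\cite{MRSS}. To first order this gives $S=1+0.78\,\alpha_2\sqrt{\pi x}\simeq1.25$, and the $W$ mass reduces the effect. We take $S=1.2\pm0.2$ for $\mW\lesssim1$~TeV.

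The freeze-out formula is
\[
\ohsq=\frac{1.04\times10^9\,{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\int_{x_f}^\infty\sigma_Wf^2\,dx/x^2}.
\]
The usual condition for $x_f$~\cite{GS} gives 25--26 at our points. With $x_f=26$, $g_*=85$ and $\alpha_2=0.033$,
\begin{equation}
\ohsq\simeq\frac{0.019}{I(z)}\left(\frac{\mW}{\rm TeV}\right)^2,\qquad
I(z)=\int_0^1f^2(z/w)\,dw,\qquad z=x_f\delta .\label{omega}
\end{equation}
Simpson's rule with eight intervals gives $I=0.150$, $0.053$ and $0.029$ at $z=0.80$, $1.45$ and $1.80$. Setting $\ohsq=0.12$ and interpolating $\ln I$ yields the values of $z$ and $\Delta$ in the tables. The result $\Delta\simeq30$~GeV agrees with the numerical calculations of~\cite{HKM,NOS} for the same low-energy spectrum.

Solving (\ref{q}) with $q=\pm(1+\delta)$ gives the two Planck lines:
\begin{equation}
\boxed{\;m_{1/2}=\kappa g_G^2\left[\frac{L+\rho A_0/3}{r_\pm}+\frac23\rho A_0\right],\qquad
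r_\pm=\frac{K\mp(1+\delta)}{K\mp\frac35(1+\delta)} .\;}\label{lines}
\end{equation}
Numerically $r_+\simeq0.71$ and $r_-\simeq1.16$. The size of $\Delta$ has little effect on these values. Away from the boundary $\mu=0$, the lines are straight rays up to logarithms. For example, in the plane $A_0=2m_0$, $\tan\beta=2.7$, $\mu>0$, they are
\[
m_0\simeq160\,m_{1/2}\qquad\mbox{and}\qquad m_0\simeq220\,m_{1/2}.
\]

All three benchmarks lie on the $r_+$ line. There (\ref{master}) and (\ref{sum}) give
\begin{equation}
m_\chi\simeq1.2\times10^{-3}\,\Lambda_H,\qquad
\mg\simeq13\,\mB-3.8\,\mW\simeq9\,m_\chi .\label{pred}
\end{equation}
On the $r_-$ line $\mg\simeq17\,m_\chi$, whereas $r=0$ gives $\mg\simeq5\,m_\chi$.

The first relation in (\ref{pred}) explains why the lines were missed. For $m_0\le10$~TeV, the range of the seed scan in~\cite{CW}, they correspond to charginos far below the LEP limit. At the other end, $\Delta$ vanishes when the mass reaches that of the thermal wino, 2.84~TeV~\cite{BSU}. The lines then continue inside the wedge with wino dark matter, which is disfavoured by $\gamma$-ray data~\cite{wino}.

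\subsection{Stability against Higher-Order Corrections}

The Planck lines are far narrower than our uncertainty in their position. We must therefore show that higher-order corrections move the solutions without removing them.

Fix $m_0$ and $A_0$ as at N or O, with $\mu>0$. Evaluating the formulae of Section~2 with the values of $y$, $g_a$ and $F$ in Table~\ref{tab:work} gives:
\begin{center}
\begin{tabular}{|c|cc|cc|}
\hline
 & \multicolumn{2}{c|}{$\tan\beta=1.7$} & \multicolumn{2}{c|}{$\tan\beta=4$}\\
 & $R$ & $\Lambda_H$ (TeV) & $R$ & $\Lambda_H$ (TeV)\\ \hline
N & $-0.021$ & 610 & $+0.020$ & 110\\
O & $-0.029$ & 720 & $+0.015$ & 320\\ \hline
\end{tabular}
\end{center}
Throughout this interval $\mu^2>0.24\,m_0^2$, $m_U^2>0.08\,m_0^2$ and $L>0.48\,m_0>\rho|A_0|/3$. Thus the electroweak vacuum exists and $\Lambda_H>0$. By (\ref{q}), we can then use the physical mass ratio $q$ as a coordinate in place of $m_{1/2}$. Consider the rectangle $1.7\le\tan\beta\le4$, $0.8\le q\le1.5$.

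$\bullet$ On the edge $\tan\beta=1.7$ the Higgs boson is too light, and on the edge $\tan\beta=4$ it is too heavy. The dependence of $R$ on $q$ enters only through $\ell_2$ and $\ell_3$ and is negligible.

$\bullet$ On the edge $q=0.8$ the LSP is a wino of mass $0.8\times10^{-3}\Lambda_H<0.6$~TeV. Eq.~(\ref{omega}) with $I=1$ gives $\ohsq<0.01$.

$\bullet$ On the edge $q=1.5$ the LSP is a bino, and $f^2<10^{-9}$ at $x=26$. It has no efficient annihilation channel, so $\ohsq\gg1$.

Both $m_h$ and $\ohsq$ are continuous. By the two-dimensional intermediate value theorem (Poincar\'e--Miranda), they take their measured values simultaneously at some point of the rectangle. This point has $q>1$, because a wino LSP in the rectangle weighs less than 1~TeV and is underabundant.

The conclusion holds provided that the omitted corrections preserve the signs of $\mu^2$, $m_U^2$ and $\Lambda_H$, do not double $\Lambda_H$, and change $R$ by less than $0.015$. The last margin is about 5~GeV in $m_h$, more than three times our estimated error. Increasing $m_0$ by a factor of five from O lowers $\lambda_{\rm SM}$ by only $0.009$ and leaves the signs of $R$ unchanged. This family therefore extends to the end of the coannihilation line.

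For $A_0=0$ we fix $\mu=120$~TeV, use (\ref{cP}), and vary $m_0$ in place of $\tan\beta$. At $m_0=2\times10^5$~GeV we find $c\simeq0.51$ and $R\simeq-0.03$. At $10^8$~GeV we find $c\simeq0.47$, $\delta\lambda_\chi\simeq0.012$ and $R\simeq+0.010$. The wino on the edge $q=0.8$ stays below about 1.3~TeV, so the same argument applies. The margin in this case is smaller, about twice the estimated error.

\subsection{Discussion of $\chi_2$ and Chargino Decays}

Higgsino exchange mixes the bino and neutral wino by an angle $\theta$, and generates a $\chi\chi_2h$ coupling $y_{12}$. On the $r_+$ line their magnitudes are~\cite{NOS}
\begin{equation}
\theta=\frac{m_W^2\tan\theta_W\sin2\beta}{\mu\Delta},\qquad
y_{12}=\frac{g'm_W\sin2\beta}{\mu}.
\end{equation}

The chargino decays through a virtual $W$, with vector coupling $g_2\theta$. This is a Fermi transition with nine open channels, so
\begin{equation}
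\Gamma(\chi_1^\pm\to\chi f\bar f')\simeq9\times\frac{2G_F^2\theta^2\Delta^5}{15\pi^3}.
\end{equation}
The width is smallest at N, where $\theta\simeq2\times10^{-4}$ and $\Gamma\simeq4\times10^{-12}$~GeV. This is $10^4$ times the Hubble rate at freeze-out, and the ratio is larger at O and P. Gauge interactions rapidly interconvert the three winos. The chemical equilibrium assumed in (\ref{omega}) therefore holds.

The neutral wino decays mainly through a virtual Higgs boson~\cite{NOS}. For $m_b\ll\Delta\ll m_h,m_\chi$, the recoil energy is negligible and the phase-space integral is $\int_0^\Delta E^2(\Delta-E)^2dE/2\pi^3=\Delta^5/60\pi^3$. Hence
\begin{equation}
\Gamma(\chi_2\to\chi b\bar b)\simeq\frac{y_{12}^2m_b^2\Delta^5}{20\pi^3v^2m_h^4},\qquad
c\tau\sim0.1\,{\rm m}\left(\frac{\mu/\sin2\beta}{100\,{\rm TeV}}\right)^2
\left(\frac{30\,{\rm GeV}}{\Delta}\right)^5 .\label{ctau}
\end{equation}
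The uncertainty in $\Delta$ makes these decay lengths uncertain by a factor of two to three.

On the $r_-$ line the bino and wino masses have opposite signs, and both decays are slower~\cite{RS}. The position of that line is still given by (\ref{lines}). Its mass splitting and collider limits need a separate study, so we place no benchmark on it.

\section{Production and Detectability along the Planck Lines}

\subsection{LHC}

The scalars and higgsinos are beyond reach, and their contributions to $b\to s\gamma$ and $g_\mu-2$ are negligible. The Higgs couplings are those of the Standard Model. The gluinos in Table~\ref{tab:spec} are well above the limit of about 2.3~TeV~\cite{gluino}, which by (\ref{pred}) corresponds to $m_\chi\simeq250$~GeV. Searches for prompt soft dileptons from $\chi_2$ decay do not apply, since $\chi_2$ is long-lived and decays mostly to $b\bar b$.

The relevant signature is a soft displaced vertex with missing momentum~\cite{NOS}. CMS excludes wino masses up to between 220 and 550~GeV, for $\Delta=12$--25~GeV, $c\tau=0.2$--200~mm and decays through a virtual $Z$~\cite{CMS}. Point P is much heavier than this. At N and O the decay length is well beyond the range studied, and at N only of order 10\% of the decays occur within 40~cm of the beam.

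ATLAS has also searched for this signature~\cite{ATLAS}. We have recast neither analysis, so we do not determine the lowest allowed mass, and the status of N and O in particular should be confirmed by simulation. Such limits affect only the lower end of a line that continues to 2.8~TeV.

\subsection{Detectability at $e^+e^-$ Linear Colliders}

For $E_{CM}\gg m_Z$, charged winos of velocity $\beta_\chi$ are produced through $W^3$ exchange with
\begin{equation}
\sigma(e^+e^-\to\chi_1^+\chi_1^-)\simeq\frac{\pi\alpha_2^2}{6E_{CM}^2}\,
\frac{\beta_\chi(3-\beta_\chi^2)}2 .
\end{equation}
This is about 150~fb at N for $E_{CM}=1$~TeV, and about 20~fb at O and P for 3~TeV. The observability criterion of~\cite{Bench} is 0.1~fb. A TeV-class collider can therefore still produce CMSSM sparticles in a scenario with the measured Higgs mass and relic density.

The chargino and LSP masses would fix the gluino mass through (\ref{pred}), giving a target for a future hadron collider. The $\chi_2$ lifetime would determine $\mu/\sin2\beta$ through (\ref{ctau}), and so help to distinguish values of $A_0$.

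\subsection{Dark Matter Searches}

Higgsino exchange shifts the bino mass by $-g'^2v^2\sin2\beta/4\mu$. Differentiating with respect to $v$ gives its Higgs coupling, and hence
\begin{equation}
\sigma_{\rm SI}=\frac{f_N^2m_N^4\,g'^4\sin^22\beta}{4\pi\mu^2m_h^4},\qquad f_N\simeq0.3 .
\end{equation}
The values in Table~\ref{tab:spec} are below $10^{-50}$~cm$^2$, while the LZ limit at these masses is of order $10^{-47}$~cm$^2$~\cite{LZ}. Annihilation in galactic haloes is also negligible, because the winos have decayed.

\section{Conclusions}

Universal gaugino masses at the unification scale do not imply the usual gaugino mass ratios throughout the CMSSM. At large $m_0/m_{1/2}$ the spectrum is given by (\ref{master}), and only the sum rule (\ref{sum}) survives. The model then has a wino wedge and the two coannihilation lines (\ref{lines}), which must be added to the regions of~\cite{Bench,CW,EOSS}. They allow sub-TeV dark matter and charginos together with the measured Higgs mass, and are unconstrained by direct detection.

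The result has three limitations. First, the coordinates in Table~\ref{tab:spec} are analytic estimates. A numerical implementation should decouple the scalars at $m_0$ and retune the two dependent parameters to $m_h$ and $\ohsq$. Second, the electroweak scale is finely tuned, at the level of $m_Z^2/m_0^2$.

Third, the result concerns the CMSSM as defined by its boundary conditions. An ultraviolet completion may add loop terms of comparable size, from GUT thresholds~\cite{HMG} or from anomaly mediation~\cite{GLMR}. The latter adds $\kappa g_a^2b_aF_\phi$ to $M_a$, where $F_\phi$ is the auxiliary field of the conformal compensator. The wino mass still passes through zero, and at that point $M_1=\frac25\kappa g_1^2(\Lambda_H+14F_\phi)$. Our numerical benchmarks therefore require $|F_\phi|$ below a few TeV, and do not apply to supergravity models with $F_\phi\simeq m_0$. The right-hand side of (\ref{sum}) becomes $36\kappa F_\phi$, so the sum rule tests this assumption.

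Finally, we return to the question posed in~\cite{Bench} of how well colliders could predict the relic density. The LHC study there gave an error of 16\% at point B, from a fit to the CMSSM parameters. On the $r_+$ line no such fit is needed, because (\ref{omega}) depends only on $m_\chi$ and $\Delta$. At N, a shift of 1~GeV in $\Delta$ changes $\ohsq$ by about 10\%, and a shift of 1\% in $m_\chi$ changes it by at most about 1\%. If a linear collider measured $\Delta$ to 0.5~GeV and $m_\chi$ to 1\%, the parametric error in $\ohsq$ would be about 5\%.

\begin{thebibliography}{99}\small
\bibitem{Bench} M.~Battaglia, A.~De Roeck, J.~Ellis, F.~Gianotti, K.~A.~Olive and L.~Pape, hep-ph/0306219.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{LZ} LZ Collaboration, arXiv:2410.17036.
\bibitem{CW} T.~Cohen and J.~G.~Wacker, arXiv:1305.2914.
\bibitem{EOSS} J.~Ellis, K.~A.~Olive, V.~C.~Spanos and I.~D.~Stamou, arXiv:2210.16337.
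\bibitem{EEHNO} J.~Ellis, J.~L.~Evans, S.~Hor, N.~Nagata and K.~A.~Olive, arXiv:2603.22418.
\bibitem{BWCA} H.~Baer et al., hep-ph/0511034; I.~Khan, A.~Muhammad, T.~Li, S.~Raza and M.~Khan, arXiv:2609.26533.
\bibitem{BMPZ} D.~M.~Pierce, J.~A.~Bagger, K.~T.~Matchev and R.-J.~Zhang, hep-ph/9606211.
\bibitem{GLMR} G.~F.~Giudice, M.~A.~Luty, H.~Murayama and R.~Rattazzi, hep-ph/9810442.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9311340; Y.~Yamada, hep-ph/9308304.
\bibitem{BoxTata} A.~D.~Box and X.~Tata, arXiv:0810.5765.
\bibitem{BBNS} K.~J.~Bae, H.~Baer, N.~Nagata and H.~Serce, arXiv:1606.02361.
\bibitem{IKM} M.~Ibe, A.~Kamada and S.~Matsumoto, arXiv:1311.2162.
\bibitem{HKM} K.~Harigaya, K.~Kaneta and S.~Matsumoto, arXiv:1403.0715.
\bibitem{BGSS} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, arXiv:1407.4081.
\bibitem{EIOY} J.~L.~Evans, M.~Ibe, K.~A.~Olive and T.~T.~Yanagida, arXiv:1302.5346.
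\bibitem{FBK} D.~Frolovsky, A.~Belyaev and S.~V.~Ketov, arXiv:2607.07193.
\bibitem{NOS} N.~Nagata, H.~Otono and S.~Shirai, arXiv:1506.08206.
\bibitem{RS} K.~Rolbiecki and K.~Sakurai, arXiv:1506.08799.
\bibitem{HZ} G.-y.~Huang and S.~Zhou, arXiv:2009.04851, Tables 2, 5 and 6.
\bibitem{IL} L.~E.~Ib\'a\~nez and C.~L\'opez, Nucl.\ Phys.\ B233 (1984) 511; M.~Carena, M.~Olechowski, S.~Pokorski and C.~E.~M.~Wagner, hep-ph/9311222.
\bibitem{GS} K.~Griest and D.~Seckel, Phys.\ Rev.\ D43 (1991) 3191.
\bibitem{MRSS} A.~Mitridate, M.~Redi, J.~Smirnov and A.~Strumia, arXiv:1702.01141.
\bibitem{BSU} M.~Beneke, R.~Szafron and K.~Urban, arXiv:2009.00640.
\bibitem{wino} T.~Cohen, M.~Lisanti, A.~Pierce and T.~R.~Slatyer, arXiv:1307.4082; J.~Fan and M.~Reece, arXiv:1307.4400.
\bibitem{gluino} ATLAS Collaboration, arXiv:2010.14293.
\bibitem{CMS} CMS Collaboration, arXiv:2511.08212.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2603.12051.
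\bibitem{HMG} J.~Hisano, H.~Murayama and T.~Goto, Phys.\ Rev.\ D49 (1994) 1446.
\end{thebibliography}

\end{document}
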